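\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{A short proof of anticoncentration for robustly irreducible multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evaluate a $d$-multilinear form $f$ at $n$ independent random signs. How likely can a single value be? Repairing a conjecture of Costello, Jin, Kwan, Sauermann and Wang proved the bound $n^{-1+o(1)}$, provided that $f$ cannot be made reducible by changing $o(n^d)$ coefficients.

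We give a short and self-contained proof, which improves the bound to $O(\log n/n)$. This is sharp for $d=2$. The idea is to use the AM--GM inequality on the Fourier side to pass from $f$ to a random subform with boundedly many variables, whose integer zeroes are easy to count. The same idea recovers the two theorems of these authors on quadratic polynomials, with better exponents.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{polynomial Littlewood--Offord problem} asks for upper bounds on $\Pr[f(\xi_1,\dots,\xi_n)=z]$, where $f$ is a polynomial of fixed degree $d$ and $\xi_1,\dots,\xi_n$ are independent \emph{Rademacher} random variables (uniformly random signs). If $f$ has $\Omega(n^d)$ nonzero coefficients, then this probability is $O(1/\sqrt n)$. The linear case is due to Erd\H os~\cite{Erd45}. The general case was proved up to a factor $n^{o(1)}$ by Meka, Nguyen and Vu~\cite{MNV16}, and that factor was recently removed by an argument which Grebennikov~\cite{Gre26} presents and attributes to GPT-6 Pro.

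The standard examples attaining this bound are products, such as $(x_1+\dots+x_n)^d$, and Costello~\cite{Cos13} proposed that much more should be true for polynomials that are far from factorising. He singled out the \emph{$d$-multilinear forms}: those polynomials for which there is a partition $\{1,\dots,n\}=I_1\cup\dots\cup I_d$ such that every monomial is $x_{i_1}\cdots x_{i_d}$ with $i_j\in I_j$ for all $j$. For these he conjectured a bound of $n^{-d/2+o(1)}$, and he proved it for $d=2$. Kwan, Sah and Sawhney showed that no bound better than order $1/n$ is possible for any $d$ (see \cite[Proposition~1.4]{JKSW}), and Jin, Kwan, Sauermann and Wang~\cite[Theorem~1.9]{JKSW} established the corrected bound $n^{-1+o(1)}$.

Our purpose is to give a simple proof of that theorem, in the following stronger form. As in \cite{JKSW}, a polynomial is called \emph{reducible} if it is zero or a product of two non-constant polynomials.

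\begin{theorem}\label{thm:main}
Fix $d\ge2$, $\eps>0$ and $\F\in\{\R,\CC\}$. For large $n$, every $d$-multilinear form $f\in\F[x_1,\dots,x_n]$ has at least one of the following properties:
\begin{itemize}
\item[\textbf{A1}] $f$ differs in at most $\eps n^d$ coefficients from a reducible polynomial in $\F[x_1,\dots,x_n]$ of degree at most $d$, or
\item[\textbf{A2}] for independent Rademacher random variables $\xi_1,\dots,\xi_n$,
\[
\sup_{z\in\F}\Pr[f(\xi_1,\dots,\xi_n)=z]=O_{d,\eps}\Big(\frac{\log n}{n}\Big).
\]
\end{itemize}
\end{theorem}

The statement in \cite{JKSW} is the same, except that it has $n^{-1+\eps}$ in \textbf{A2}. Question Q3 of that paper asks for a quantitative version of the factor $n^\eps$. Theorem~\ref{thm:main} provides one, and for $d=2$ it is best possible (see Remark~\ref{rem:sharp}).

The other two main results of \cite{JKSW} concern quadratic polynomials, and our method applies to them too. The \emph{rank} of a quadratic form is the rank of its symmetric matrix.

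\begin{theorem}\label{thm:quadratic}
Fix $\eps>0$ and $\F\in\{\R,\CC\}$, and let $r=3$ or $r=2k$ for a fixed integer $k\ge2$. For large $n$, every quadratic polynomial $f\in\F[x_1,\dots,x_n]$ has at least one of the following properties:
\begin{itemize}
\item[\textbf{B1}] $f$ differs in at most $\eps n^2$ coefficients from a quadratic form over $\F$ of rank less than $r$, or
\item[\textbf{B2}] for independent Rademacher random variables $\xi_1,\dots,\xi_n$,
\[
\sup_{z\in\F}\Pr[f(\xi_1,\dots,\xi_n)=z]=
\begin{cases}
O_\eps\big(n^{-9/16}(\log n)^{1/4}\big)&\text{if }r=3,\\
O_{k,\eps}\big(n^{-1+1/(k+1)}\big)&\text{if }r=2k.
\end{cases}
\]
\end{itemize}
\end{theorem}

Complex quadratic forms of rank less than $3$ are reducible, so the case $r=3$ implies \cite[Theorem~1.10]{JKSW} and raises its exponent from $13/24$ to $9/16$. The case $r=2k$ implies \cite[Theorem~1.11]{JKSW}, which has rank threshold $2k^2$ and bound $n^{-1+2/k}$ (and is trivial for $k=1$).

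\subsection{Comparison with earlier work}
The proof in \cite{JKSW} of the multilinear theorem is an induction on $d$. Its base case is Costello's bilinear theorem, which rests on an inverse Littlewood--Offord theorem of Tao and Vu~\cite{TV10} and on further additive and number-theoretic estimates. Its inductive step uses the Meka--Nguyen--Vu bound, Hal\'asz' inequality~\cite{Hal77}, a Littlewood--Offord theorem for varieties in the style of Fox, Kwan and Spink~\cite{FKS23}, a classification of the linear spaces of reducible tensors, and a local-to-global lemma for reducibility. The short argument in \cite{Gre26} can now replace the Meka--Nguyen--Vu bound, but this leaves the other ingredients in place.

We keep only the local-to-global lemma, which we prove in full. In particular, we reprove the case $d=2$ rather than assume it. The new step, Lemma~\ref{lem:replace}, is a variant of the well-known ``replication trick'', in which H\"older's inequality is applied to a product of characteristic functions; see Tao and Vu~\cite[Corollaries~7.12 and~7.13]{TV06} and Ferber, Jain and Zhao~\cite[Section~2.3]{FJZ}. Our observation is that the trick can be applied with \emph{random} coefficients, and therefore to each group of variables in turn.

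This reduces the problem to counting integer points. The link with such counting problems is discussed in \cite{JKSW}, and Grebennikov and Kwan~\cite{GK25} used inverse Littlewood--Offord theory to obtain a reduction of this type for polynomials in boundedly many linear forms. Our reduction needs no such assumption, but it does need multilinearity. It does not settle the conjectured bound $n^{-1+o(1)}$ for general robustly irreducible polynomials, even in degree two.

\subsection{Organisation of the paper}
Section~\ref{sec:outline} states the three lemmas behind Theorem~\ref{thm:main}. After some facts on the binomial distribution in Section~\ref{sec:prelim}, we prove two of the lemmas in Section~\ref{sec:sampling}. The third is proved in Section~\ref{sec:multilinear}, where the proof of Theorem~\ref{thm:main} is completed. Section~\ref{sec:quadratic} is needed only for Theorem~\ref{thm:quadratic}.

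\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. Implied constants may depend on the parameters shown as subscripts. A \emph{Rademacher vector} is a uniformly random element of $\{-1,1\}^n$. We identify a tuple $S=(s_1,\dots,s_r)\in[n]^r$, in which repetitions are allowed, with the $n\times r$ matrix whose columns are the standard basis vectors $e_{s_1},\dots,e_{s_r}$. Thus $VS$ consists of the columns $s_1,\dots,s_r$ of a matrix $V$.

\section{Proof outlines}\label{sec:outline}

\subsection{Multilinear forms}
We will exchange a long vector of random signs for a short vector of random integers, each of size about $\sqrt n$.

\begin{definition}
For an integer $m\ge2$, an \emph{$m$-walk} is a random vector $X\in\Z^r$ with independent coordinates, each distributed as half the sum of $2m$ independent Rademacher random variables.
\end{definition}

The first lemma says that almost every way of making this exchange can only increase a point probability. It is important that the entries of $V$ and $z$ may depend on each other arbitrarily.

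\begin{lemma}\label{lem:replace}
Let $(V,z)\in\CC^{t\times n}\times\CC^t$ be random, with finitely many possible values. Independently of $(V,z)$, let $\xi$ be a Rademacher vector and let $X\in\Z^r$ be an $m$-walk. Then the inequality
\begin{equation}\label{eq:replace}
\Pr[V\xi=z]\le\Pr[VSX=0]
\end{equation}
fails for less than a $(2mr/n)$-fraction of the tuples $S\in[n]^r$.
\end{lemma}

Given a $d$-multilinear form $f$, define $T\colon[n]^d\to\F$ by letting $T(i_1,\dots,i_d)$ be the coefficient of $x_{i_1}\cdots x_{i_d}$ if $(i_1,\dots,i_d)\in I_1\times\dots\times I_d$, and zero otherwise. For $x^1,\dots,x^d\in\F^n$, put
\[
F(x^1,\dots,x^d)=\sum_{i_1,\dots,i_d\in[n]}T(i_1,\dots,i_d)\,x^1_{i_1}\cdots x^d_{i_d}.
\]
As the sets $I_j$ are disjoint, $f(\xi)$ has the same distribution as $F(\xi^1,\dots,\xi^d)$ for independent Rademacher vectors $\xi^1,\dots,\xi^d$. Applying Lemma~\ref{lem:replace} to each of these vectors leads to the form
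\begin{equation}\label{eq:subform}
g(y^1,\dots,y^d)=F(S_1y^1,\dots,S_dy^d),
\end{equation}
which has just $r$ variables in each group. The second lemma says that $g$ has a good chance of being irreducible. It is essentially \cite[Lemma~2.2]{JKSW}, and our proof is a condensed version of the one given there.

\begin{lemma}\label{lem:irreducible}
Suppose that \textbf{A1} fails, and let $r=2^{d-1}$. Then the form \eqref{eq:subform} is irreducible for at least an $\eps^r$-fraction of the choices of $S_1,\dots,S_d\in[n]^r$.
\end{lemma}

The third lemma counts the integer zeroes of $g$, uniformly in its coefficients.

\begin{lemma}\label{lem:count}
Let $d\ge2$, let $g(y^1,\dots,y^d)$ be an irreducible $d$-multilinear form over $\F$, and let $X^1,\dots,X^d$ be independent $m$-walks. Then $\Pr[g(X^1,\dots,X^d)=0]=O_d(\log m/m)$.
\end{lemma}

Theorem~\ref{thm:main} follows on taking $m$ to be a small constant times $n$.

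\subsection{Quadratic polynomials}
For Theorem~\ref{thm:quadratic} we first \emph{decouple}, in the tradition of Costello, Tao and Vu~\cite{CTV06}. We use the two schemes of \cite[Lemmas~2.12 and~2.16]{JKSW}, each of which turns a quadratic equation into a system of bilinear equations. Lemma~\ref{lem:replace} reduces such a system to boundedly many variables, and an elementary count then takes the place of the inverse Littlewood--Offord theory used in \cite{JKSW}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper we write $\rho=m^{-1/2}$. A coordinate of an $m$-walk equals an integer $a$ with probability $\binom{2m}{m+a}4^{-m}$. This is at most $\rho$, and is non-increasing in $|a|$.

\begin{fact}\label{fact:walk}
Let $X\in\Z^r$ be an $m$-walk.
\begin{enumerate}
\item If $M$ is a complex matrix of rank at least $t$, then $\Pr[MX=0]\le\rho^t$.
\item If $Q$ is a nonzero polynomial of degree at most $D$, then $\Pr[Q(X)=0]\le D\rho$.
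\item For all integers $h\ge1$ and $b$, we have $\Pr[X_1\equiv b\pmod h\text{ and }|X_1|\ge h]\le1/h$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), choose $t$ independent columns of $M$. Given the other coordinates of $X$, at most one value of these $t$ coordinates solves $MX=0$.

Part (2) is the Schwartz--Zippel lemma. Let $e$ be the degree of $Q$ in its first variable. By induction on $r$, the coefficient of $X_1^e$ vanishes with probability at most $(D-e)\rho$. When it does not vanish, at most $e$ values of $X_1$ are roots.

For (3), assign to each value $a$ in question the $h$ consecutive integers that start at $a$ and run towards zero. These blocks are disjoint, and each member of a block is at least as likely as $a$.
\end{proof}

By a \emph{line} we mean a one-dimensional subspace $\ell\subseteq\CC^r$. Its \emph{height} $h(\ell)$ is the minimum of $\|u\|_\infty$ over nonzero $u\in\ell\cap\Z^r$, or $\infty$ if there is no such $u$. (Heights play the part of ``commensurability'' in \cite{Cos13}.) There are $O_r(h^{r-1})$ lines of height $h$. For an $m$-walk $X\in\Z^r$, let $\mu(\ell)=\Pr[X\in\ell\setminus\{0\}]$. Then $\sum_\ell\mu(\ell)\le1$ and
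\begin{equation}\label{eq:line}
\mu(\ell)\le\rho^{r-1}/h(\ell).
\end{equation}
Indeed, this is trivial if $h(\ell)=\infty$. Otherwise $\ell\cap\Z^r=\Z u$, where $u$ attains the minimum, and $|u_i|=h(\ell)$ for some $i$. If $X\in\ell\setminus\{0\}$, then $X_i$ is a nonzero multiple of $h(\ell)$, which has probability at most $1/h(\ell)$ by Fact~\ref{fact:walk}(3), and $X_i$ determines the other $r-1$ coordinates.

\section{Passing to a random subform}\label{sec:sampling}

Here we prove Lemmas~\ref{lem:replace} and~\ref{lem:irreducible}.

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
Let $v_1,\dots,v_n$ be the columns of $V$. The possible values of $v_1,\dots,v_n,z$ generate a finitely generated torsion-free abelian group, so we may regard them as elements of some $\Z^N$. Let $\theta$ be uniform on $[0,2\pi]^N$ and independent of everything else, and let $c_j=|\cos(\theta\cdot v_j)|\in[0,1]$. For $w\in\Z^N$, the mean of $e^{\mathrm i\theta\cdot w}$ is $1$ if $w=0$ and $0$ otherwise. Since each $2X_a$ is a sum of $2m$ random signs, we obtain
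\begin{equation}\label{eq:fourier}
\Pr[V\xi=z]\le\E\prod_{j=1}^nc_j,
\qquad
\Pr[VSX=0]=\Pr\Big[\sum_{a=1}^r2X_av_{s_a}=0\Big]=\E\prod_{a=1}^rc_{s_a}^{2m}.
\end{equation}

Let $G$ be the set of tuples violating \eqref{eq:replace}, and suppose that $|G|\ge2mrn^{r-1}$. Each $j\in[n]$ occurs at most $rn^{r-1}$ times in total among the entries of the tuples in $G$. So the exponent of $c_j$ in $\prod_{S\in G}\prod_ac_{s_a}^{2m}$ is at most $|G|$, and the AM--GM inequality gives
\[
\prod_{j=1}^nc_j\le\Big(\prod_{S\in G}\prod_{a=1}^rc_{s_a}^{2m}\Big)^{1/|G|}\le\frac1{|G|}\sum_{S\in G}\prod_{a=1}^rc_{s_a}^{2m}.
\]
Taking expectations and using \eqref{eq:fourier}, we find that some $S\in G$ satisfies \eqref{eq:replace}, a contradiction.
\end{proof}

\begin{remark}\label{rem:delete}
In the second formula in \eqref{eq:fourier}, all factors lie in $[0,1]$. Hence deleting terms from a sum $\sum_aX_av_a$, where the $m$-walk $X$ is independent of the $v_a$, cannot decrease the probability that the sum vanishes.
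\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:irreducible}]
Let $J_1,\dots,J_{r-1}$ be the nonempty subsets of $[d-1]$. For $p,q\in[n]^d$, let $(p,q)_a$ be the point that agrees with $p$ on the coordinates in $J_a$ and with $q$ elsewhere, and put
\[
D_a(p,q)=T(p)T(q)-T((q,p)_a)\,T((p,q)_a).
\]
Since \textbf{A1} fails, $T(p)\ne0$ for more than $\eps n^d$ points $p$. For each such $p$ and each $a$, the array $q\mapsto T((q,p)_a)\,T((p,q)_a)/T(p)$ is supported on $I_1\times\dots\times I_d$, and is a function of the coordinates in $J_a$ times a function of the other coordinates. It is therefore the coefficient array of a reducible form, so $D_a(p,q)\ne0$ for more than $\eps n^d$ points $q$.

Choose $S_1,\dots,S_d\in[n]^r$ independently and uniformly, and let $q^a\in[n]^d$ list their $a$th entries. The points $q^1,\dots,q^r$ are independent and uniform. So with probability at least $\eps^r$, we have $T(q^r)\ne0$ and $D_a(q^r,q^a)\ne0$ for all $a<r$.

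In that case $g\ne0$, as $T(q^r)$ is one of its coefficients. Suppose that $g=g_1g_2$ with both factors non-constant. The degrees of $g_1$ and $g_2$ in each group $y^j$ sum to $1$, so each group appears in exactly one factor. We may assume that $y^d$ appears in $g_2$, so the groups in $g_1$ are indexed by some $J_a$. Arrange the coefficients of $g$ in a matrix, with rows indexed by monomials in these groups and columns by monomials in the others. This matrix has rank $1$, but $D_a(q^r,q^a)$ is one of its $2\times2$ minors, a contradiction.
\end{proof}

\section{Multilinear forms}\label{sec:multilinear}

We now prove Lemma~\ref{lem:count} and deduce Theorem~\ref{thm:main}. We begin with bilinear forms.

\begin{lemma}\label{lem:bilinear}
If $B$ is a complex matrix of rank at least $2$ and $X,Y$ are independent $m$-walks, then $\Pr[X^TBY=0]=O(\rho^2\log m)$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:delete}, applied to $X$ and then to $Y$, we may delete rows and columns and assume that $B$ is a nonsingular $2\times2$ matrix. Then the map sending $\ell$ to $\ell'=\{y:x^TBy=0\text{ for all }x\in\ell\}$ permutes the lines in $\CC^2$. By the Cauchy--Schwarz inequality,
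\[
\Pr[X^TBY=0]\le\Pr[X=0]+\Pr[Y=0]+\sum_\ell\mu(\ell)\mu(\ell')\le2\rho^2+\sum_\ell\mu(\ell)^2.
\]
There are $O(h)$ lines of height $h$. Treating the lines of height greater than $m$ separately, we get from \eqref{eq:line} that
\[
\sum_\ell\mu(\ell)^2\le\sum_{h=1}^mO(h)\,\frac{\rho^2}{h^2}+\frac\rho m\sum_\ell\mu(\ell)=O(\rho^2\log m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
For $j\in[d-1]$, view $g$ as a polynomial in $y^j,\dots,y^d$ over the ring $R_j=\F[y^1,\dots,y^{j-1}]$. Arrange its coefficients in a matrix, with rows indexed by the variables in $y^j$ and columns by the products of one variable from each of $y^{j+1},\dots,y^d$. This matrix has a nonzero $2\times2$ minor. Otherwise, over the fraction field of $R_j$, we could write $g$ as a linear form in $y^j$ times a form of degree $d-j\ge1$ in the later groups. By Gauss's lemma there would be such a factorisation over $R_j$, contrary to irreducibility.

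Let $M_j$ be the value of this matrix at $X^1,\dots,X^{j-1}$. The minor has degree at most $2d$, so Fact~\ref{fact:walk}(2) gives
\begin{equation}\label{eq:rank}
\Pr[\operatorname{rank}M_j\le1]\le2d\rho.
\end{equation}
For $j\le d-2$, let $\mathcal E_j$ be the event that $(X^j)^TM_j=0$, or equivalently that $M_{j+1}=0$. Let $\mathcal E_{d-1}$ be the event that $(X^{d-1})^TM_{d-1}X^d=0$, or equivalently that $g(X^1,\dots,X^d)=0$. If $\mathcal E_{d-1}$ occurs and $j$ is the first index for which $\mathcal E_j$ occurs, then $M_j\ne0$ (note that $M_1$ is a fixed nonzero matrix).

Condition on $X^1,\dots,X^{j-1}$. If $M_j$ has rank $1$, then $\mathcal E_j$ requires one of at most two nonzero linear forms to vanish, so it has probability at most $2\rho$. If $M_j$ has rank at least $2$, then $\mathcal E_j$ has probability $O(\rho^2\log m)$, by Fact~\ref{fact:walk}(1) for $j\le d-2$ and by Lemma~\ref{lem:bilinear} for $j=d-1$. Together with \eqref{eq:rank}, this yields
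\[
\Pr[\mathcal E_{d-1}]\le\sum_{j=1}^{d-1}\Pr[\mathcal E_j\text{ and }M_j\ne0]\le(d-1)\big(2d\rho\cdot2\rho+O(\rho^2\log m)\big)=O_d\Big(\frac{\log m}m\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \textbf{A1} fails, and fix $z\in\F$. Let $r=2^{d-1}$ and $m=\lfloor\eps^rn/(2dr)\rfloor$. Take Rademacher vectors $\xi^1,\dots,\xi^d$ and $m$-walks $X^1,\dots,X^d\in\Z^r$, all independent. Let $P_0=\Pr[F(\xi^1,\dots,\xi^d)=z]$, and for $j\in[d]$ and fixed $S_1,\dots,S_j\in[n]^r$ let
\[
P_j=\Pr[F(S_1X^1,\dots,S_jX^j,\xi^{j+1},\dots,\xi^d)=0].
\]
The form $F$ is linear in its $j$th argument, with coefficients depending only on the other arguments. So for any $S_1,\dots,S_{j-1}$, Lemma~\ref{lem:replace} shows that $P_{j-1}\le P_j$ fails for less than an $(\eps^r/d)$-fraction of the choices of $S_j$. By Lemma~\ref{lem:irreducible} and the union bound, we can choose $S_1,\dots,S_d$ so that $P_0\le P_1\le\dots\le P_d$ and the form \eqref{eq:subform} is irreducible. Lemma~\ref{lem:count} now gives
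\[
\Pr[f(\xi_1,\dots,\xi_n)=z]=P_0\le P_d=O_d\Big(\frac{\log m}m\Big)=O_{d,\eps}\Big(\frac{\log n}n\Big).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
The logarithm is needed when $d=2$. Let $n=8m$ and $f=L_1L_2-L_3L_4$, where the $L_i$ are the sums of four disjoint sets of $2m$ variables. By \cite[Proposition~1.4]{JKSW}, this form fails \textbf{A1} for small $\eps$. It vanishes whenever $(L_1,L_3)$ and $(L_4,L_2)$ lie on a common line, so $\Pr[f(\xi)=0]\ge\sum_\ell\mu(\ell)^2$. For each $h\le\sqrt m$ there are $4\varphi(h)$ lines of height $h$, where $\varphi$ is Euler's function, and each has $\mu(\ell)=\Omega(\rho/h)$. Since $\sum_{h\le\sqrt m}\varphi(h)/h^2=\Omega(\log m)$, we get $\Pr[f(\xi)=0]=\Omega(\log n/n)$.
\end{remark}

\section{Quadratic polynomials}\label{sec:quadratic}

It remains to prove Theorem~\ref{thm:quadratic}. Throughout this section we assume that $\eps\le1$, that $n$ is large and that \textbf{B1} fails. We write the quadratic part of $f$ as $x^TAx$ with $A$ symmetric, fix $z\in\F$, and put $P=\Pr[f(\xi)=z]$.

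\subsection{Preparations}
We first need a substitute for Lemma~\ref{lem:irreducible}. The following is a quantitatively weaker form of \cite[Lemma~2.7]{JKSW}, and the second paragraph of its proof follows \cite[Lemma~7.1]{JKSW}.

\begin{lemma}\label{lem:submatrix}
Let $\delta=(\eps/(10r))^{2r}$. Then $S^TAS'$ is nonsingular for at least a $\delta$-fraction of the pairs $S,S'\in[n]^r$.
\end{lemma}

\begin{proof}
Let $\eta=\eps/(10r)$. We claim that $A$ differs from every $B\in\F^{n\times n}$ of rank less than $r$ in more than $\eta^2n^2$ entries. If not, then $B-B^T$ has rank less than $2r$ and at most $2\eta^2n^2$ nonzero entries. At most $2\eta n$ of its rows have more than $\eta n$ nonzero entries. The remaining rows are spanned by at most $2r$ of their number, so they are supported on at most $2r\eta n$ columns. Hence there is a set $U$ of at most $(2r+2)\eta n$ indices such that replacing the rows and columns of $B$ indexed by $U$ with zeroes gives a symmetric matrix. This matrix has rank less than $r$, and differs from $A$ in at most $(4r+5)\eta n^2\le0.9\eps n^2$ entries. As $f$ has at most $n+1$ terms of degree less than two, \textbf{B1} holds. This contradiction proves the claim.

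Now let $S,S'\in[n]^t$ with $0\le t<r$ and $S^TAS'$ nonsingular, and put $B=AS'(S^TAS')^{-1}S^TA$ (so $B=0$ if $t=0$). This matrix has rank at most $t$. By the Schur complement formula, appending $i$ to $S$ and $j$ to $S'$ multiplies $\det(S^TAS')$ by the $(i,j)$-entry of $A-B$. By the claim, this entry is nonzero for more than an $\eta^2$-fraction of the pairs $(i,j)$. The lemma follows after $r$ such steps.
\end{proof}

For $v\in\CC^r$ and an $m$-walk $X\in\Z^r$, let $\nu(v)=\Pr[X^Tv=0]$. We also write $\nu(\ell)=\nu(v)$ when $v$ spans the line $\ell$.

\begin{lemma}\label{lem:hyperplane}
Every line $\ell\subseteq\CC^r$ satisfies
\begin{equation}\label{eq:nu}
\nu(\ell)\le\rho/h(\ell)+2r\rho^2.
\end{equation}
Moreover, let $B\in\CC^{r\times r}$ be nonsingular, let $1\le k\le r-2$ and $1\le H\le1/\rho$, and let $\mathcal L$ be a set of at most $(3H)^r$ lines. Then
\begin{equation}\label{eq:moment}
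\sum_{\ell\in\mathcal L}\mu(\ell)\,\nu(B\ell)^k=O_r(\rho^{r+k-1}H^{r-k-1}).
\end{equation}
\end{lemma}

\begin{proof}
After permuting coordinates, $\ell$ is spanned by a vector $v$ with $v_1=1=\|v\|_\infty$. Let $\Gamma_i=\Z v_1+\dots+\Z v_i$. For $i\ge2$, let $a_i$ be the (possibly infinite) index of $\Gamma_{i-1}$ in $\Gamma_i$. Then $a=a_2\cdots a_r$ is the index of $\Z$ in $\Gamma_r$. If $a$ is finite then $av\in\Z^r$, so in all cases $h(\ell)\le a$.

Reveal $X_r,\dots,X_1$ in this order. If $X^Tv=0$, then $\sum_{j\ge i}X_jv_j\in\Gamma_{i-1}$ for every $i\ge2$. Given $X_{i+1},\dots,X_r$, this confines $X_i$ to one residue class modulo $a_i$, or to one value if $a_i=\infty$. By Fact~\ref{fact:walk}(3), that has probability at most $1/a_i+2\rho$. Finally, at most one value of $X_1$ is possible. Thus
\[
\nu(\ell)\le\rho\prod_{i=2}^r\min(1,1/a_i+2\rho)\le\rho\,(1/a+2r\rho),
\]
which gives \eqref{eq:nu}.

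By \eqref{eq:line}, \eqref{eq:nu} and $\rho\le1/H$, each term in \eqref{eq:moment} is at most
\[
O_r(\rho^{r+k-1})\cdot\big(h(\ell)^{-k-1}+h(B\ell)^{-k-1}+H^{-k-1}\big).
\]
Over any set of at most $(3H)^r$ lines, the sum of $h(\ell)^{-k-1}+H^{-k-1}$ is at most
\[
\sum_{h\le H}O_r(h^{r-k-2})+2(3H)^rH^{-k-1}=O_r(H^{r-k-1}).
\]
Applying this to $\mathcal L$ and to $\{B\ell:\ell\in\mathcal L\}$ proves \eqref{eq:moment}.
\end{proof}

Note that at most $(3H)^r$ lines have height at most $H$. We will use two further observations.

First, given a partition $[n]=I_1\cup\dots\cup I_s$, let $A_{ij}$ denote the $n\times n$ matrix that agrees with $2A$ on $I_i\times I_j$ and is zero elsewhere. For suitable polynomials $f_i$, the random variable $f(\xi)$ has the same distribution as the value of
\[
\Phi(x^1,\dots,x^s)=\sum_if_i(x^i)+\sum_{i<j}(x^i)^TA_{ij}x^j
\]
at $s$ independent Rademacher vectors.

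Second, in Lemma~\ref{lem:replace} we may intersect both events with any event $\mathcal E$ such that $(V,z,\mathbf 1_{\mathcal E})$ is independent of $(\xi,X)$, by applying the lemma conditionally on $\mathcal E$. So when we apply the lemma to a vector in a system of equations, the equations not involving that vector can be kept unchanged.

\subsection{Bounds in terms of rank}
\begin{proof}[Proof of Theorem~\ref{thm:quadratic} for $r=2k$]
Assign each element of $[n]$ independently and uniformly to $I_1$ or $I_2$. All but an $o(1)$-fraction of the pairs $S,S'\in[n]^r$ have $2r$ distinct entries, and each such pair lies in $I_1^r\times I_2^r$ with probability $4^{-r}$. So by Lemma~\ref{lem:submatrix} we can fix a partition for which $S^TA_{12}S'$ is nonsingular for at least a $\gamma$-fraction of all pairs, where $\gamma=4^{-r}\delta/2$. By Jensen's inequality, for at least a $\gamma^k$-fraction of the choices of $S_0,\dots,S_k\in[n]^r$, the matrices $B_i=S_i^TA_{12}S_0$ with $i\in[k]$ are all nonsingular.

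Let $\xi^0,\dots,\xi^k,\zeta$ be independent Rademacher vectors. Conditioning on $\zeta$ and using Jensen's inequality again,
\begin{align*}
P^{k+1}&\le\Pr[\Phi(\xi^i,\zeta)=z\text{ for }0\le i\le k]\\
&\le\Pr[(\xi^i-\xi^0)^TA_{12}\zeta=f_1(\xi^0)-f_1(\xi^i)\text{ for all }i\in[k]].
\end{align*}
Let $m=\lfloor\gamma^kn/(2r(k+1))\rfloor$. Use Lemma~\ref{lem:replace} to replace $\zeta$ with $S_0Y$, which makes the right-hand sides zero. Then use it on $\xi^1,\dots,\xi^k$ in turn to replace $\xi^i-\xi^0$ with $S_iX^i$, treating the term involving $\xi^0$ as the right-hand side. Here $Y,X^1,\dots,X^k\in\Z^r$ are independent $m$-walks. In total, less than a $\gamma^k$-fraction of the choices of $S_0,\dots,S_k$ are excluded. Hence there are nonsingular $B_1,\dots,B_k$ with
\[
P^{k+1}\le\Pr[(X^i)^TB_iY=0\text{ for all }i\in[k]]=\E\prod_{i=1}^k\nu(B_iY)\le\max_i\E\big[\nu(B_iY)^k\big].
\]
In the last expectation, the event $Y=0$ contributes at most $\rho^r=\rho^{2k}$. The nonzero $Y$ on lines $\ell$ with $h(B_i\ell)>1/\rho$ contribute $O_k(\rho^{2k})$ by \eqref{eq:nu}. The remaining lines contribute $O_k(\rho^{2k})$ by \eqref{eq:moment} with $H=1/\rho$, which applies because $k\le2k-2$. So $P^{k+1}=O_k(m^{-k})=O_{k,\eps}(n^{-k})$.
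\end{proof}

\subsection{A power saving in rank three}
The counting problem in this case is the following.

\begin{lemma}\label{lem:triangle}
Let $B_{12},B_{13},B_{23}\in\CC^{3\times3}$ be nonsingular, and let $X,Y,Z\in\Z^3$ be independent $m$-walks. Then
\[
\Pr[X^TB_{12}Y=X^TB_{13}Z=Y^TB_{23}Z=0]=O(\rho^{9/2}\log m).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic} for $r=3$, assuming Lemma~\ref{lem:triangle}]
Take $\delta$ from Lemma~\ref{lem:submatrix} and let $\eta=\delta^3/1000$. Apply the case $r=4$ of the theorem with $\eta$ in place of $\eps$. Either $P=O_\eps(n^{-2/3})$ and we are done, or $A$ differs in at most $2\eta n^2$ entries from a symmetric matrix $C$ of rank at most $3$. Assume the latter.

For uniformly random $S,S'\in[n]^3$, we have $S^TAS'\ne S^TCS'$ with probability at most $18\eta$. So $CS'$ has rank $3$ with probability at least $\delta-18\eta\ge\delta/2$. If $CS$ and $CS'$ both have rank $3$, then $CS'$ has the same column space as $C$, so $S^TCS'$ has the same column space as $S^TC=(CS)^T$ and is nonsingular. Therefore the three matrices $S_i^TAS_j$ with $i<j$ are all nonsingular for a fraction of at least $(\delta/2)^3-54\eta\ge\delta^3/16$ of the triples $S_1,S_2,S_3\in[n]^3$. By considering a random partition as before, we can fix $[n]=I_1\cup I_2\cup I_3$ so that the three matrices $B_{ij}=S_i^TA_{ij}S_j$ are all nonsingular for at least a $\gamma$-fraction of the triples, where $\gamma=3^{-9}\delta^3/32$.

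Let $\alpha,\alpha',\beta,\beta',\zeta$ be independent Rademacher vectors. Two applications of the Cauchy--Schwarz inequality give
\[
P^4\le\Pr[\Phi(\alpha,\beta,\zeta)=\Phi(\alpha',\beta,\zeta)=\Phi(\alpha,\beta',\zeta)=\Phi(\alpha',\beta',\zeta)=z].
\]
Taking differences, this event implies that
\[
(\alpha-\alpha')^TA_{12}(\beta-\beta')=0,\qquad(\alpha-\alpha')^TA_{13}\zeta=z_1,\qquad(\beta-\beta')^TA_{23}\zeta=z_2,
\]
where $z_1,z_2$ are functions of $\alpha,\alpha',\beta,\beta'$. Let $m=\lfloor\gamma n/18\rfloor$, and apply Lemma~\ref{lem:replace} to $\zeta$, then to $\beta$, then to $\alpha$. The first step replaces $\zeta$ with $S_3Z$ and $z_1,z_2$ with zero. The next two replace $\beta-\beta'$ with $S_2Y$ and $\alpha-\alpha'$ with $S_1X$. Less than a $\gamma$-fraction of the triples $S_1,S_2,S_3$ are excluded, so we may take all three $B_{ij}$ to be nonsingular. Lemma~\ref{lem:triangle} then gives $P^4=O_\eps(n^{-9/4}\log n)$.
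\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
Let $\mathcal E$ be the event in question, and let $H=\rho^{-1/2}$. Call a vector \emph{low} if it is zero or spans a line of height at most $H$.

\medskip\noindent\textbf{Case 1: one of $X,Y,Z$ is low.}
By symmetry it suffices to treat the case that $Z$ is low. The event $Z=0$ contributes $O(\rho^5\log m)$, by Lemma~\ref{lem:bilinear}. Now condition on a nonzero value of $Z$. The probability that $B_{12}^TX$ is a multiple of $B_{23}Z$ and that $Y^TB_{23}Z=0$ is at most $\rho^2\nu(B_{23}Z)$. If $B_{12}^TX$ is not such a multiple, then $\mathcal E$ requires $X^TB_{13}Z=0$ and imposes two independent linear equations on $Y$. Thus
\[
\Pr[\mathcal E\mid Z]\le\rho^2\big(\nu(B_{23}Z)+\nu(B_{13}Z)\big).
\]
By \eqref{eq:moment} with $r=3$ and $k=1$, the nonzero low values of $Z$ contribute $O(\rho^5H)$.

\medskip\noindent\textbf{Case 2: none of $X,Y,Z$ is low.}
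By \eqref{eq:line}, an $m$-walk in $\Z^3$ lies on a given line without being low with probability at most $\rho^2/H$. If $B_{13}^TX$ and $B_{23}^TY$ are linearly independent, then $\mathcal E$ places $Z$ on a line determined by $X$ and $Y$. This contributes at most $\Pr[X^TB_{12}Y=0]\cdot\rho^2/H$. If they are dependent then, as $X\ne0$, the vector $Y$ lies on a line determined by $X$. This contributes at most $\Pr[X^TB_{13}Z=0]\cdot\rho^2/H$.

\medskip
Adding the contributions and using Lemma~\ref{lem:bilinear}, we conclude that
\[
\Pr[\mathcal E]=O\big(\rho^5\log m+\rho^5H+\rho^4H^{-1}\log m\big)=O(\rho^{9/2}\log m).\qedhere
\]
\end{proof}

\end{document}
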